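\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\HH}[1]{\widehat{H^{#1,p}}}
\newcommand{\eop}{\hfill$\Box$\par\medskip}

\begin{document}

\title{\bf A short proof of local well-posedness for the one-dimensional
Zakharov system with Fourier--Lebesgue data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Pecher's local well-posedness theorem for the 1D
Zakharov system with data in $\HH{k}\times\HH{l}\times\HH{l-1}$, $1<p\le2$, for
the full range of parameters. Each of the two bilinear estimates is reduced to
two bounds which involve only the spatial frequencies. These are checked in two
regions, by one argument for both signs of $k$. The only result we quote is the
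standard linear estimate.
\end{abstract}

\renewcommand{\thefootnote}{\fnsymbol{footnote}}
\footnotetext{\hspace{-1.8em}{\it Mathematics Subject Classification:}
35Q55, 35L70}

\section{Introduction and main results}

We study Zakharov's model \cite{Z} of Langmuir waves on the real line,
\begin{equation}\label{Z}
iu_t+u_{xx}=nu,\qquad n_{tt}-n_{xx}=(|u|^2)_{xx},\qquad
(u,n,n_t)(0)=(u_0,n_0,n_1),
\end{equation}
with $u$ complex and $n$ real. Let $D=-i\partial_x$. In the unknowns
$n_\pm=n\pm i|D|^{-1}n_t$ the problem reads
\begin{eqnarray}
iu_t+u_{xx}&=&\tfrac12(n_++n_-)u,\qquad u(0)=u_0,\label{ZS}\\
i\partial_tn_\pm\mp|D|n_\pm&=&\pm|D|(|u|^2),\qquad\quad
n_\pm(0)=n_{\pm0}.\label{ZW}
\end{eqnarray}

Ginibre, Tsutsumi and Velo \cite{GTV} solved (\ref{Z}) locally in
$H^k\times H^l\times H^{l-1}$ for $-\frac12<k-l\le1$ and
$2k\ge l+\frac12\ge0$. At the corner $(k,l)=(0,-\frac12)$ the solutions are
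global \cite{CHT}, while for $l<-\frac12$ the solution map is not $C^2$
\cite{H}. Pecher \cite{P} reached $k<0$ and $l<-\frac12$ by taking the data in
the spaces $\HH{s}$ with norm
\[
\|f\|_{\HH{s}}=\|\la\xi\ra^s\widehat f\,\|_{L^{p'}},\qquad
\la\xi\ra=(1+\xi^2)^{1/2},\qquad \tfrac1p+\tfrac1{p'}=1 .
\]
The purpose of this paper is a simpler proof of his theorem.

We work in Gr\"unrock's version \cite{G} of Bourgain's spaces \cite{B}, normed
by
\[
\|f\|_{X^{s,a}_{\phi,p}}
=\|\la\xi\ra^s\la\tau+\phi(\xi)\ra^a\widehat f(\xi,\tau)\|_{L^{p'}({\bf R}^2)} .
\]
We write $X^{s,a}_p$ if $\phi(\xi)=\xi^2$ and $X^{s,a}_{\pm,p}$ if
$\phi(\xi)=\pm|\xi|$. The space $X^{s,a}_{\phi,p}(0,T)$ of restrictions to
$0<t<T$ carries the quotient norm. The following linear estimate is contained in
\cite[Section 2]{G}. It is an estimate in $t$ for each fixed $\xi$, so the
smoothness of $\phi$ plays no role.

\begin{lemma}\label{lin}
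Let $1<p<\infty$, $s\in{\bf R}$, $\frac1p<a\le1$, $0\le\gamma\le1-a$ and
$0<T\le1$. Then $X^{s,a}_{\phi,p}(0,T)$ embeds continuously in
$C^0([0,T],\HH{s})$, and the solution of $iv_t-\phi(D)v=F$, $v(0)=v_0$ satisfies
\[
\|v\|_{X^{s,a}_{\phi,p}(0,T)}\le C\|v_0\|_{\HH{s}}
+C\,T^{1-a-\gamma}\|F\|_{X^{s,-\gamma}_{\phi,p}(0,T)}
\]
with $C$ independent of $T$.
\end{lemma}

The result to be proved is the main theorem of \cite{P}.

\begin{theorem}\label{main}
Let $1<p\le2$ and $\frac1p<b,b_1\le1$, and suppose that
\[
-\tfrac1p\le l\le2k-\tfrac1{p'},\qquad k-l<2(1-b_1).
\]
\begin{itemize}
\item If $k\ge0$, suppose also that $l+1-k<\frac1p+2(1-b)$ and $l+1-k\le2b_1$.
\item If $k<0$, suppose also that $k\ge-\frac1p$, $2k>\frac1p-b_1$,
$2k>-(1-b)$ and
\[
l+k>\max\left\{\tfrac1p-2b_1,\ \tfrac1p-2b,\ -\tfrac1p-2(1-b_1)\right\}.
\]
\end{itemize}
Then for $u_0\in\HH{k}$ and $n_{\pm0}\in\HH{l}$ there is $T>0$, depending only
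on a bound for their norms, such that (\ref{ZS}),(\ref{ZW}) has exactly one
solution with
\[
u\in X^{k,b_1}_p(0,T),\qquad n_\pm\in X^{l,b}_{\pm,p}(0,T).
\]
Moreover $u\in C^0([0,T],\HH{k})$ and $n_\pm\in C^0([0,T],\HH{l})$, and the
solution is a locally Lipschitz function of the data.
\end{theorem}

As in \cite{P}, there is a version for the second order system.

\begin{theorem}\label{second}
Under the same assumptions on the parameters, let
$(u_0,n_0,n_1)\in\HH{k}\times\HH{l}\times\HH{l-1}$. Then for some $T>0$ the
problem (\ref{Z}) has exactly one solution with $u\in X^{k,b_1}_p(0,T)$ and
\[
n\in X^{l,b}_{+,p}(0,T)+X^{l,b}_{-,p}(0,T),\qquad
n_t\in X^{l-1,b}_{+,p}(0,T)+X^{l-1,b}_{-,p}(0,T).
\]
The triple $(u,n,n_t)$ is continuous in $t$ with values in the data space, and
it is a locally Lipschitz function of the data.
\end{theorem}

Section 2 relates the proof to earlier work, Section 3 contains the bilinear
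estimates, and Section 4 derives the theorems. The implicit constants in
$\lesssim$ and $\sim$ depend only on $p,k,l,b,b_1$.

\section{Comparison with earlier results}

For $p=2$, Theorem \ref{main} includes the corner $(0,-\frac12)$ of \cite{GTV}.
Sanwal \cite{S} has since covered a wider range of $k-l$ for $p=2$, using
modified solution spaces. For $p<2$ negative $k$ is possible, an example from
\cite{P} being $p=\frac{12}7$, $k=-\frac1{12}+\epsilon$, $l=-\frac7{12}$,
$b=b_1=\frac34-\epsilon$. We know of no earlier proof of the full theorem other
than that of \cite{P}.

That proof follows \cite{GTV}. It consists of four propositions, one for each
nonlinearity and each sign of $k$. They are divided into nineteen cases,
according to the frequencies and to which of the three modulations is largest,
and they use three integral lemmas from \cite{GTV}. We share its first step,
which is the $L^p$ form of the Cauchy--Schwarz argument of Kenig, Ponce and Vega
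\cite{KPV}. After that the proofs differ in two ways.
\begin{itemize}
\item We eliminate all modulations before looking at the frequencies (Lemma
\ref{crit}). There remain one pointwise bound and one integral bound for the
spatial multiplier. For these it only matters whether the two Schr\"odinger
frequencies are comparable. This leaves two cases for each nonlinearity, and the
integral lemmas are not needed.
\item We iterate in $u$ alone, so the wave equation does not have to supply a
power of $T$. This allows $b=1$, and a short additional step allows $b_1=1$. Both
values occur in the theorem: take $p=2$ and
$(k,l,b,b_1)=(1,\frac14,1,\frac35)$ or $(1,\frac98,\frac58,1)$. They are not
reached by the choice of exponents in \cite[Section 4]{P}, which needs $b,b_1<1$.
\end{itemize}
Reducing such estimates to the spatial frequencies is a known idea; see Tao
\cite{T}. Closest to Lemma \ref{crit} are the frequency-restricted estimates of
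Correia, Oliveira and Silva \cite{COS}, applied to a quadratic system in
\cite{CLS}. These are bounds, for $p=2$, on all sublevel sets of the resonance
function. Our two frequency regions are the usual ones for the Zakharov system,
as in \cite{GTV} and in the normal form method \cite{BGHN}.

\section{Nonlinear estimates}

Put
\[
\theta=\tfrac1p,\quad \kappa=\max(0,-k),\quad \beta=\min(b,b_1),\quad
c=1-b,\quad c_1=\max\left(0,\tfrac{k-l}2\right).
\]
Besides $1<p\le2$ and $\theta<b,b_1\le1$, we use only the following consequences
of the hypotheses:
\begin{gather}
l\ge-\theta,\qquad l+1-2k\le\theta,\qquad k-l<2(1-b_1),\label{H1}\\
l+1-k\le\min(2b_1,\theta+2c),\label{H2}\\
2\kappa\le c,\qquad 2\kappa<b_1-\theta,\qquad \kappa-l<2\beta-\theta.\label{H3}
\end{gather}
Indeed, (\ref{H1}) is assumed for all $k$. If $k\ge0$, then (\ref{H2}) is
assumed, and (\ref{H3}) holds because $\kappa=0$ and $-l\le\theta<\beta$. If
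$k<0$, then (\ref{H3}) is assumed, and (\ref{H2}) holds because
$l+1-k\le\theta+k<\theta$. Note also that
\begin{equation}\label{H4}
0\le c,c_1<1-\theta\le\theta<\beta .
\end{equation}

We shall prove, for either sign,
\begin{align}
\|nu\|_{X^{k,-c_1}_p}&\lesssim\|n\|_{X^{l,b}_{\pm,p}}\|u\|_{X^{k,b_1}_p},
\tag{S}\\
\big\||D|(v\bar u)\big\|_{X^{l,-c}_{\pm,p}}&\lesssim
\|v\|_{X^{k,b_1}_p}\|u\|_{X^{k,b_1}_p}.\tag{W}
\end{align}
The products are defined by convolution of Fourier transforms, and the proof
shows that the integrals converge absolutely almost everywhere.

Both estimates involve two Schr\"odinger frequencies $(\xi_1,\tau_1)$,
$(\xi_2,\tau_2)$ and the wave frequency
$(\xi,\tau)=(\xi_1-\xi_2,\tau_1-\tau_2)$. The modulations
$\sigma_j=\tau_j+\xi_j^2$ and $\sigma=\tau\pm|\xi|$ satisfy
\begin{equation}\label{res}
\sigma_1-\sigma_2-\sigma=\Omega:=\xi_1^2-\xi_2^2\mp|\xi|
=2\xi\xi_2+\xi^2\mp|\xi| .
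\end{equation}
In both convolutions we fix the output frequency and integrate over
$(\xi_2,\tau_2)$, the frequency of $u$. We treat the two together, with this
notation:
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c|c|c|c}
&\mbox{output}&\lambda&m&J&\gamma&a\\ \hline
{\rm(S)}&(\xi_1,\tau_1)&\sigma_1&
\la\xi_1\ra^k\la\xi_2\ra^{-k}\la\xi\ra^{-l}&\la\xi_2\ra&c_1&\beta\\
{\rm(W)}&(\xi,\tau)&-\sigma&
|\xi|\la\xi\ra^l\la\xi_1\ra^{-k}\la\xi_2\ra^{-k}&|\xi|&c&b_1
\end{array}
\]
Here $m$ collects the spatial weights and $J$ is essentially
$|\partial\Omega/\partial\xi_2|$. All bounds below are uniform in the output
frequency.

\begin{lemma}\label{jac}
If $s>\theta$, then
$\|J^\theta\la\mu-\Omega\ra^{-s}\|_{L^p(d\xi_2)}\le C_s$ for all
$\mu\in{\bf R}$.
\end{lemma}
{\bf Proof:} We must bound $\int J\la\mu-\Omega\ra^{-sp}d\xi_2$, where $sp>1$,
and we substitute $\Omega$ for $\xi_2$. For (W), $\Omega$ is affine in $\xi_2$
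with slope $2\xi$. For (S), the interval $|\xi_2|\le1$ contributes $O(1)$. On
each of the two remaining half-lines $\Omega$ is monotone, with
$|\partial\Omega/\partial\xi_2|\ge2|\xi_2|-1\gtrsim J$ almost everywhere.\eop

\begin{lemma}\label{crit}
Each of the estimates {\rm(S)}, {\rm(W)} holds provided that
\[
{\rm(A)}\quad m\lesssim J^\theta\la\Omega\ra^\gamma
\qquad\mbox{and}\qquad
{\rm(B)}\quad\|m\la\Omega\ra^{-a}\|_{L^p(d\xi_2)}\lesssim1 .
\]
\end{lemma}
{\bf Proof:} Let $f,g$ be the moduli of the Fourier transforms of the two
factors, multiplied by their weights, so that the right-hand side of the
estimate is $\|f\|_{L^{p'}}\|g\|_{L^{p'}}$. By (\ref{res}) the modulations of the
two factors have moduli $|\sigma_2-(\lambda-\Omega)|$ and $|\sigma_2|$. Hence the
weighted Fourier transform of the left-hand side is bounded by a constant times
\[
\iint Kfg\,d\xi_2d\tau_2\le\|K\|_{L^p(d\xi_2d\tau_2)}
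\|fg\|_{L^{p'}(d\xi_2d\tau_2)},\qquad
K=\frac{m}{\la\lambda\ra^\gamma\la\sigma_2\ra^a
\la\sigma_2-(\lambda-\Omega)\ra^a}.
\]
By Fubini's theorem, the $L^{p'}$ norm of the last factor with respect to the
output frequency is $\|f\|_{L^{p'}}\|g\|_{L^{p'}}$. So it suffices to bound
$\|K\|_{L^p}$.

One of $|\sigma_2|$, $|\sigma_2-(\lambda-\Omega)|$ is at least
$\frac12|\lambda-\Omega|$, and one of $|\lambda|$, $|\lambda-\Omega|$ is at least
$\frac12|\Omega|$. Since $ap>1$ and $\gamma\ge0$, these two facts give in turn
\[
\|K\|_{L^p(d\tau_2)}\lesssim
\frac{m}{\la\lambda\ra^\gamma\la\lambda-\Omega\ra^a}\lesssim
\frac{m}{\la\Omega\ra^\gamma\la\lambda-\Omega\ra^a}+\frac{m}{\la\Omega\ra^a}.
\]
The first term is bounded in $L^p(d\xi_2)$ by (A) and Lemma \ref{jac}, and the
second by (B).\eop

Let $N$ be the larger and $M$ the smaller of $\la\xi_1\ra$ and $\la\xi_2\ra$.
Always $\la\xi\ra\le2N$. We check (A) and (B) separately in two regions:
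\[
\begin{array}{ll}
\mbox{{\bf Case 1:} }N\le4M,&\mbox{where }
\la\xi_1\ra\sim\la\xi_2\ra\gtrsim\la\xi\ra;\\[2pt]
\mbox{{\bf Case 2:} }N>4M,&\mbox{where }
|\xi|\sim\la\xi\ra\sim N\mbox{ and }\la\Omega\ra\sim N^2 .
\end{array}
\]
The assertions in Case 2 follow from $\frac34N\le N-M\le|\xi|\le2N\le\frac12N^2$
and $\frac{15}{16}N^2\le N^2-M^2=|\xi_1^2-\xi_2^2|\le N^2$.

\begin{prop}\label{PS}
Estimate {\rm(S)} holds.
\end{prop}
{\bf Proof:} Recall that $J=\la\xi_2\ra$.

\noindent{\bf Case 1.} Since $l\ge-\theta$, we have
$m\sim\la\xi\ra^{-l}\lesssim J^\theta$. This gives (A), and also (B) by Lemma
\ref{jac} with $\mu=0$.

\noindent{\bf Case 2.} We have $\la\xi_1\ra^k\le N^kJ^\kappa$, because
$N/J\le\la\xi_1\ra\le N$. As $N/J\ge1$ and $k-l\le2c_1$, it follows that
\[
m\lesssim(N/J)^{k-l}J^{\kappa-l}\lesssim\la\Omega\ra^sJ^{\kappa-l-2s}
\qquad\mbox{for }s=c_1\mbox{ and }s=\beta .
\]
The choice $s=\beta$ gives (B), since $\kappa-l-2\beta<-\theta$ by (\ref{H3}).
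The choice $s=c_1$ gives (A), since $\kappa-l-2c_1\le\theta$. Indeed, this
quantity is at most $-l\le\theta$ if $k\ge0$, and at most $2\kappa\le c<\theta$
if $k<0$.\eop

\begin{prop}\label{PW}
Estimate {\rm(W)} holds.
\end{prop}
{\bf Proof:} Recall that $J=|\xi|$.

\noindent{\bf Case 1.} By (\ref{res}),
$|\xi|\la\xi_2\ra\lesssim\la\Omega\ra\la\xi\ra^2$. We use $l\le2k+\theta-1$, and
then $-2k\le2\kappa\le1-\theta$ together with $\la\xi_2\ra\gtrsim\la\xi\ra$, to get
\[
m\lesssim J^\theta\left(\frac{|\xi|}{\la\xi\ra}\right)^{1-\theta}
\left(\frac{\la\xi_2\ra}{\la\xi\ra}\right)^{-2k}
\lesssim J^\theta\left(\frac{|\xi|\la\xi_2\ra}{\la\xi\ra^2}\right)^{2\kappa}
\lesssim J^\theta\la\Omega\ra^{2\kappa}.
\]
Now (A) follows from $2\kappa\le c$, and (B) from $b_1-2\kappa>\theta$ and Lemma
\ref{jac} with $\mu=0$.

\noindent{\bf Case 2.} Since $l+1-2k\le\theta$,
\[
m\sim N^{l+1-k}M^{-k}\le(N/M)^{l+1-k}M^\theta .
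\]
By (\ref{H2}) we may replace the exponent $l+1-k$ by $\theta+2c$ or by $2b_1$.
The first choice gives $m\lesssim N^{\theta+2c}\sim J^\theta\la\Omega\ra^c$,
which is (A). The second gives
\[
m\la\Omega\ra^{-b_1}\lesssim M^{\theta-2b_1}\le
\la\xi+\xi_2\ra^{\theta-2b_1}+\la\xi_2\ra^{\theta-2b_1},
\]
and (B) follows because $2b_1-\theta>\theta$.\eop

\noindent{\bf Remark:} Both estimates pass to the spaces on $(0,T)$, with the
same constants. To see this, cut off the factors to spatial frequencies of size
at most $\rho$. Their Fourier transforms become integrable, so the products are
pointwise products of continuous functions. The cut-off acts at each fixed time
and converges in norm as $\rho\to\infty$. Hence the left-hand sides on $(0,T)$
depend only on the factors on $(0,T)$, and we can take infima over all
extensions.

\section{Proof of Theorems \ref{main} and \ref{second}}

{\bf Proof of Theorem \ref{main}:} Assume first that $b_1<1$, so that
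$\epsilon:=1-b_1-c_1>0$ by (\ref{H1}). Let $0<T\le1$, and write
$X=X^{k,b_1}_p(0,T)$ and $Y_\pm=X^{l,b}_{\pm,p}(0,T)$. For $u\in X$ let
$n_\pm[u]$ solve (\ref{ZW}), and let $\Phi(u)$ be the solution $v$ of
\[
iv_t+v_{xx}=\tfrac12(n_+[u]+n_-[u])u,\qquad v(0)=u_0 .
\]
The solutions of (\ref{ZS}),(\ref{ZW}) in $X\times Y_+\times Y_-$ correspond
exactly to the fixed points of $\Phi$.

Take $R\ge1$ and two sets of data of norm at most $R$, at distance $d$ from each
other. Mark the second by a tilde, and let $\|u\|_X,\|\tilde u\|_X\le R$. Lemma
\ref{lin} and (W) give
\begin{equation}\label{nbound}
\|n_\pm[u]\|_{Y_\pm}\lesssim R^2,\qquad
\|n_\pm[u]-\tilde n_\pm[\tilde u]\|_{Y_\pm}\lesssim d+R\|u-\tilde u\|_X .
\end{equation}
Lemma \ref{lin} and (S) then give, with some $C_0\ge1$,
\[
\|\Phi(u)-\tilde\Phi(\tilde u)\|_X\le
C_0d+C_0T^\epsilon R^2(d+\|u-\tilde u\|_X).
\]
So if $C_0T^\epsilon R^2\le\frac12$, then
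\begin{equation}\label{contr}
\|\Phi(u)-\tilde\Phi(\tilde u)\|_X\le2C_0d+\tfrac12\|u-\tilde u\|_X .
\end{equation}
For data of norm at most $r$, where $r\ge1$, choose $R=4C_0r$. Comparison with
zero data and $\tilde u=0$ shows that $\Phi$ maps the ball $\|u\|_X\le R$ into
itself, and the case $d=0$ shows that it is a contraction there. This proves
existence. For fixed points (\ref{contr}) gives $\|u-\tilde u\|_X\le4C_0d$, which
together with (\ref{nbound}) is the Lipschitz dependence. Continuity in time is
part of Lemma \ref{lin}.

Given any two solutions in $X\times Y_+\times Y_-$ with the same data, let $R$
bound their norms and also the norms of their values at all times in $[0,T]$. By
(\ref{contr}) with $d=0$ they agree on an interval $[0,\delta]$, where $\delta$
depends only on $R$. Finitely many repetitions give uniqueness on $[0,T]$.

Now let $b_1=1$. Then $c_1=0$, and $l+1-k\le\theta+2c<2$. Hence
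(\ref{H1})--(\ref{H3}) remain true when $b_1$ is replaced by some $b_1'<1$ close
to $1$, and the above applies with $b_1'$. By (S), the right-hand side of
(\ref{ZS}) lies in $X^{k,0}_p(0,T)$ and is a locally Lipschitz function of the
data. By Lemma \ref{lin} with $a=1$ and $\gamma=0$, the same is true of $u$ in
$X^{k,1}_p(0,T)$. Uniqueness is inherited from the larger space
$X^{k,b_1'}_p(0,T)$.\eop

\noindent{\bf Proof of Theorem \ref{second}:} Split $n_1=n_1^{\rm lo}+n_1^{\rm
hi}$ at frequency $|\xi|=1$, and put
\[
n_{\pm0}=n_0\pm i|D|^{-1}n_1^{\rm hi}\in\HH{l},\qquad
w=\frac{\sin(t|D|)}{|D|}\,n_1^{\rm lo}.
\]
The multiplier defining $w$ is smooth in $t$, uniformly for $|\xi|\le1$. Thus $w$
and $w_t$ are bounded in $Y_+$ by a constant times $\|n_1\|_{\HH{l-1}}$. For
given $u\in X$, the wave equation in (\ref{Z}) is a linear ODE for each $\xi$.
Its unique solution with data $(n_0,n_1)$ is
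\[
n=w+\tfrac12(n_+[u]+n_-[u]),\qquad n_t=w_t-\tfrac i2|D|(n_+[u]-n_-[u]).
\]
These lie in the stated spaces. For real data $n$ is real, because then
$n_-[u]=\overline{n_+[u]}$. The preceding proof now applies with $n_+[u]$
replaced by $n_+[u]+2w$ in the definition of $\Phi$, since this function also
obeys (\ref{nbound}).\eop

\end{document}
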